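\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Free symmetric subalgebras]{Free symmetric subalgebras of division rings via tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferreira, Fornaroli and Gon\c{c}alves found free algebras with symmetric generators in
the division rings of fractions of the Heisenberg group algebra and of the first Weyl
algebra. We give short, self-contained proofs of their theorems and of the freeness
criteria behind them. Over a principal ideal domain, a product of fractions determines
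their tensor product. This assigns a leading tensor to every word in the proposed
generators, and these tensors are visibly linearly independent.
\end{abstract}

\maketitle

\section{Introduction}

Makar-Limanov discovered noncommutative free algebras in the division ring of fractions
of the first Weyl algebra \cite{ML83}, and in that of the group algebra of a nonabelian
torsion free nilpotent group \cite{ML84}. He conjectured that they occur in every
division ring which is finitely generated, but not finite dimensional, over its center
\cite{ML84C}. A counterexample to Kurosh's problem announced in \cite{OAI26} would refute
the conjecture in that generality, but it holds for large classes of division rings (see,
e.g., \cite{Lo86, SG99, BR12, BG16}).

If a division $k$-algebra carries a \emph{$k$-involution} $\ast$, that is, a $k$-linear
antiautomorphism whose square is the identity, one may ask for free generators which are
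\emph{symmetric}, meaning fixed by $\ast$. Ferreira, Gon\c{c}alves and S\'anchez found
such generators for orderable groups with the inverting involution \cite{FGS13}; further
results are in \cite{FGS15, Sa18}. This note gives simpler proofs of the following three
theorems of Ferreira, Fornaroli and Gon\c{c}alves \cite{FFG18}.

\begin{theorem}\label{th:heis}
Let $k$ be any field, let $\Gamma=\langle x,y : [[x,y],x]=[[x,y],y]=1\rangle$ be the
Heisenberg group, and let $D$ be the division ring of fractions of $k\Gamma$. For every
$k$-involution of $D$ induced by an involution of $\Gamma$, there are two symmetric
elements which freely generate a free $k$-subalgebra of $D$.
\end{theorem}

\begin{theorem}\label{th:weyl}
Let $D_1$ be the division ring of fractions of $A_1=\Q\langle s,t : st-ts=1\rangle$, with
the $\Q$-involution given by $s^{\ast}=-s$ and $t^{\ast}=t$. There are two symmetric
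elements which freely generate a free $\Q$-subalgebra of $D_1$.
\end{theorem}

\begin{theorem}\label{th:rat}
Let $k$ be a field and let $\sigma$ be a $k$-automorphism of infinite order of
$k[X_1,\dots,X_n]$, extended to $K=k(X_1,\dots,X_n)$. Then $K(X;\sigma)$ has a free
$k$-subalgebra of rank $2$.
\end{theorem}

In \cite{FFG18} these results come from two freeness criteria, proved by the method of
Bell and Rogalski \cite{BR12}. One introduces auxiliary words, chooses a linear relation
among them which is minimal in two successive senses, and computes a smaller one; the
computation is done separately for two kinds of generators. Theorem~\ref{th:heis} is then
checked on each of the four types of involutions classified in \cite{FG15}, with one type
quoted from \cite{FGS13}. Theorem~\ref{th:rat} also draws on several lemmas of
\cite{SG99}.

We do not manipulate relations. Instead, we construct a linear map which kills the words
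of length less than $r$ and sends each word of length $r$ to the tensor product of its
coefficients; see \eqref{eq:lead}. The map exists because every tensor of fractions over
a principal ideal domain is a pure tensor. It yields a single criterion,
Theorem~\ref{th:crit}, which contains both criteria of \cite{FFG18} without their
restrictions on the kind of generator. For the Heisenberg group we obtain a free
subalgebra which is stable under the involution, so that one formula gives symmetric
generators for all involutions and in all characteristics. The proofs use only textbook
facts on skew polynomial rings, semisimple modules and tensor products.

The tools have earlier sources. That products of fractional ideals over a hereditary
noetherian domain are tensor products is classical, and Lemma~\ref{le:first} is an
instance of the usual description of an isotypic module. Decompositions like
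\eqref{eq:layers} belong to the theory of universal localization of hereditary rings
\cite{Sc07}; compare in particular \cite[(1.2.4)]{Ra26}. Formula \eqref{eq:lead} is an
algebraic analogue of the leading term of an iterated integral in Chen's theory
\cite{Ch77}. We have not seen these tools used to prove the freeness criteria. Two
auxiliary arguments, both given in full, are also known: the count of poles in
Lemma~\ref{le:poles} follows \cite{Lo86} and \cite[Lemma~2.4]{BR12}, and
Lemma~\ref{le:inv} is from \cite[Section~2]{FGS20}, where it serves to construct free
groups.

\section{Free subalgebras and tensor products over skew polynomial rings}

Let $K$ be a division algebra over a field $k$, with a $k$-automorphism $\sigma$ and a
$k$-linear $\sigma$-derivation $\delta$. Let $R=K[X;\sigma,\delta]$, where
$X\beta=\sigma(\beta)X+\delta(\beta)$ for $\beta\in K$. By the division algorithm, $R$ is
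a principal left and right ideal domain. Its division ring of fractions is
$Q=K(X;\sigma,\delta)$.

As in \cite{FFG18}, fix $f=a_0+a_1X$ and $g=b_0+b_1X$ in $k[X]$ such that $a_1\neq0$ and
$\Xi=gf^{-1}\notin k$, and put $\psi=a_1\delta+a_0(\Id-\sigma)$. Then
\begin{equation}\label{eq:comm}
f\beta=\sigma(\beta)f+\psi(\beta)\qquad(\beta\in K).
\end{equation}
Since $\psi$ is a $\sigma$-derivation, $E=\ker\psi$ is a division subalgebra of $K$ and
$C=K/\psi(K)$ is a left vector space over $\sigma(E)$. Call a family
$(\alpha_i)_{i\in I}$ in $K$ \emph{admissible} if the classes $[\alpha_i]\in C$ are left
linearly independent over $\sigma(E)$.

\begin{theorem}\label{th:crit}
If $(\alpha_i)_{i\in I}$ is admissible, then the elements $\alpha_i\Xi$ freely generate a
free $k$-subalgebra of $Q$. In particular, cancelling the last $\Xi$, the products
\begin{equation}\label{eq:prod}
\alpha_{i_1}\Xi\,\alpha_{i_2}\Xi\cdots\Xi\,\alpha_{i_r}
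\qquad(r\geq1,\ i_1,\dots,i_r\in I)
\end{equation}
are linearly independent over $k$.
\end{theorem}

Write $u=f^{-1}$, and let $L=RuR$ be the $R$-subbimodule of $Q$ generated by $u$. Let
$L^r$ be the additive span of the products of $r$ elements of $L$, and let $L^0=R$. Since
$1=fu\in L$, we have $L^0\subseteq L^1\subseteq L^2\subseteq\cdots$. Tensor powers are
taken over $R$, and a bar denotes a class in $L/R$.

\begin{lemma}\label{le:pure}
For each $r\geq1$ there is a $k$-linear map $\rho\colon L^r\to(L/R)^{\otimes r}$ such that
\[
\rho(q_1\cdots q_r)=\bar q_1\otimes\dots\otimes\bar q_r\qquad(q_1,\dots,q_r\in L).
\]
It vanishes on $L^{r-1}$.
\end{lemma}

\begin{proof}
Every finitely generated left submodule of $L$ is cyclic, because right multiplication by
a common denominator maps it isomorphically onto a left ideal of $R$. So, given a right
$R$-module $M$ and an element $\sum m_j\otimes q_j$ of $M\otimes_RL$, we may write
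$q_j=h_jq$ with $h_j\in R$ and $q\in L$, and then
\[
\textstyle\sum m_j\otimes q_j=\bigl(\sum m_jh_j\bigr)\otimes q.
\]
Hence every element of $L^{\otimes r}$ is a pure tensor $q_1\otimes\dots\otimes q_r$.
Since $Q$ has no zero divisors, the multiplication map $L^{\otimes r}\to L^r$ has zero
kernel, and is therefore bijective. Let $\rho$ be its inverse followed by the projection
onto $(L/R)^{\otimes r}$. The last assertion holds because $L^{r-1}=L^{r-1}\cdot1$ and
$\bar1=0$.
\end{proof}

To describe $L/R$, consider the left module $S=R/Rf$ and the right module $T=R/fR$. As
$R=K\oplus Rf$, we identify $S$ with $K$. Then $K$ acts by left multiplication, so $S$ is
simple, and $f$ acts as $\psi$, by \eqref{eq:comm}. For $e\in E$ we have
$fe=\sigma(e)f$. Thus right multiplication by $e$ makes $S$ an $(R,E)$-bimodule, and left
multiplication by $\sigma(e)$ makes $T$ an $(E,R)$-bimodule. We denote elements of $S$
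and $T$ by representatives in $R$.

\begin{lemma}\label{le:first}
The map $S\otimes_ET\to L/R$, $a\otimes b\mapsto\overline{aub}$, is an isomorphism of
$R$-bimodules.
\end{lemma}

\begin{proof}
The map is well defined, because $aub\in R$ whenever $a\in Rf$ or $b\in fR$, and
$eu=u\sigma(e)$ for $e\in E$. It is clearly a surjective homomorphism of bimodules.

If $(\tau_j)$ is an $E$-basis of $T$, then $S\otimes_ET=\bigoplus_jS\otimes\tau_j$ is a
direct sum of copies of the simple left module $S$. A nonzero kernel would therefore
contain a copy of $S$, and with it an element $z=\sum\beta_j\otimes\tau_j\neq0$, where
$\beta_j\in K$, such that $fz=0$. This equation says that every $\beta_j$ lies in $E$, so
$z=1\otimes b$ for some $b\in R$. But $\overline{ub}=0$ means $b\in fR$, and so $z=0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
We have $T\otimes_RS\cong S/fS=C$, where $1\otimes\beta$ corresponds to $[\beta]$ and $E$
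acts on the left through $\sigma$. Hence Lemma~\ref{le:first} gives
\begin{equation}\label{eq:layers}
(L/R)^{\otimes r}\cong
S\otimes_E\underbrace{C\otimes_E\dots\otimes_EC}_{r-1}\otimes_ET.
\end{equation}
Dividing $g$ by $f$, we get $\Xi\in cu+k$ with $0\neq c\in k$. So $\alpha_i\Xi$ lies in
$L$, and its class corresponds to $c\alpha_i\otimes1\in S\otimes_ET$. Under
\eqref{eq:layers}, therefore,
\begin{equation}\label{eq:lead}
\rho(\alpha_{i_1}\Xi\,\alpha_{i_2}\Xi\cdots\alpha_{i_r}\Xi)
=c^r\,\alpha_{i_1}\otimes[\alpha_{i_2}]\otimes\dots\otimes[\alpha_{i_r}]\otimes1.
\end{equation}
These tensors are linearly independent over $k$. Indeed, $1\neq0$ in $T$ and the
$[\alpha_i]$ are left independent over $E$, so the tensors
$[\alpha_{i_2}]\otimes\dots\otimes[\alpha_{i_r}]\otimes1$ are left independent over $E$;
and the first factors $\alpha_i\in S$ are independent over $k$.

Thus $\rho$ sends the words of length $r$ in the $\alpha_i\Xi$ to independent elements,
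and it kills all shorter words, since they lie in $L^{r-1}$. As this holds for every
$r\geq1$, the words are linearly independent.
\end{proof}

\begin{corollary}\label{co:crit}
If $(1,\alpha,\alpha^2)$ is admissible, then $\alpha\Xi$ and $\Xi\alpha$ freely generate
a free $k$-subalgebra of $Q$.
\end{corollary}

\begin{proof}
The two elements are $\alpha^{m}\Xi\alpha^{1-m}$ for $m=1,0$. The word indexed by
$(m_1,\dots,m_r)$ is $\alpha^{m_1}\Xi\alpha^{1-m_1+m_2}\Xi\cdots\Xi\alpha^{1-m_r}$, and
the empty word is $\alpha^0$. The exponents lie in $\{0,1,2\}$ and determine
$m_1,m_2,\dots$ in turn. So distinct words are distinct members of the family
\eqref{eq:prod}.
\end{proof}

\begin{remark}
A family is admissible exactly when it is left independent over $\sigma(E)$ and its left
$\sigma(E)$-span meets $\psi(K)$ trivially. So Corollary~\ref{co:crit} and
Theorem~\ref{th:crit} contain Theorems~2.1 and~2.2 of \cite{FFG18}, respectively. The
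further assumption made there, that either $b_1=0$, or $b_0=0$ and $\delta=0$, is not
needed. The corollary is not used below.
\end{remark}

\section{Symmetric free generators and the Heisenberg group}

From now on, $K$ is commutative, $\delta=0$, $f=1-X$ and $g=1$. Thus
$\Xi=u=(1-X)^{-1}$, $\psi=\Id-\sigma$, and $E$ is the fixed field of $\sigma$.

In all three applications, $K$ is the field of fractions of a factorial domain $A$ with
$\sigma(A)=A$. Call a prime $p$ of $A$ \emph{wandering} if the primes $\sigma^n(p)$,
$n\in\Z$, are pairwise nonassociate.

\begin{lemma}\label{le:poles}
Let $p$ be a wandering prime. If $\psi(\beta)=c_0+c_1p^{-1}+\dots+c_mp^{-m}$, with
$\beta\in K$ and $c_i\in E$, then $c_1=\dots=c_m=0$. In particular, $(p^{-i})_{i\geq1}$
is admissible.
\end{lemma}

\begin{proof}
For $\gamma\in K$, let $P(\gamma)$ be the finite set of integers $n$ such that $\gamma$
has a pole at $\sigma^n(p)$. Then $P(\sigma(\gamma))=P(\gamma)+1$. If $P(\gamma)$ is
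empty, so is $P(\psi(\gamma))$. Otherwise $P(\psi(\gamma))$ contains both
$\min P(\gamma)$ and $\max P(\gamma)+1$, since each of these belongs to just one of
$P(\gamma)$ and $P(\sigma(\gamma))$. Hence $P(\psi(\gamma))$ never has exactly one
element.

It also follows that $P(\gamma)$ is empty for $\gamma\in E$. As $E$ is a field, its
nonzero elements have neither a pole nor a zero at any $\sigma^n(p)$. So, if $m\geq1$ and
$c_m\neq0$, then $P(\psi(\beta))=\{0\}$, which is impossible.
\end{proof}

\begin{proposition}\label{pr:uv}
Let $F$ be a field, let $\lambda\in F^{\times}$ have infinite order, and let $\sigma$ be
the $F$-automorphism of $K=F(Y)$ with $\sigma(Y)=\lambda Y$. Then $u=(1-X)^{-1}$ and
$v=(1-Y)^{-1}$ freely generate a free $F$-subalgebra of $K(X;\sigma)$.
\end{proposition}

\begin{proof}
On Laurent expansions at $Y=0$, the map $\psi$ multiplies the coefficient of $Y^n$ by
$1-\lambda^n$. Hence $E=F$ and $\psi(K)\cap F=0$. Since $1-Y$ is a wandering prime of
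$F[Y]$, Lemma~\ref{le:poles} now shows that $(v^i)_{i\geq0}$ is admissible. For this
family, the products \eqref{eq:prod} are precisely the words in $u$ and $v$.
\end{proof}

The center $Z$ of $\Gamma$ is infinite cyclic, $\Gamma/Z\cong\Z^2$, and two elements of
$\Gamma$ commute if and only if their images in $\Z^2$ are linearly dependent.

\begin{lemma}\label{le:inv}
For every involution $\ast$ of $\Gamma$, there are noncommuting $X,Y\in\Gamma$ with
$X^{\ast}\in\{X,X^{-1}\}$ and $Y^{\ast}\in\{Y,Y^{-1}\}$.
\end{lemma}

\begin{proof}
The automorphism of $\Z^2$ induced by $\ast$ has square $\Id$. So it is diagonalizable
over $\Q$ and has two independent eigenvectors in $\Z^2$. Let $h\in\Gamma$ lift one of
them, with eigenvalue $\varepsilon=\pm1$. Then $h^{\ast}\in Zh^{\varepsilon}$ commutes
with $h$, and the element $X=h(h^{\ast})^{\varepsilon}\in Zh^2$ satisfies
$X^{\ast}=h^{\varepsilon}h^{\ast}=X^{\varepsilon}$. Define $Y$ in the same way from the
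other eigenvector. The images of $X$ and $Y$ in $\Z^2$ are independent.
\end{proof}

\subsection{Proof of Theorem~\ref{th:heis}}
Take $X$ and $Y$ as in Lemma~\ref{le:inv}, so that $XY=\lambda YX$ with
$1\neq\lambda\in Z$. Let $F$ be the field of fractions of $kZ$, a central subfield of
$D$. The elements $Y^iX^j$ lie in distinct cosets of $Z$, so they are linearly
independent over $F$. Hence $D$ contains $F(Y)(X;\sigma)$, with $\sigma(Y)=\lambda Y$. By
Proposition~\ref{pr:uv}, $u=(1-X)^{-1}$ and $v=(1-Y)^{-1}$ freely generate a free algebra
over $F$, and so over $k$.

Since $(1-X^{-1})^{-1}=1-u$, we have $u^{\ast}\in\{u,1-u\}$, and likewise
$v^{\ast}\in\{v,1-v\}$. So the symmetric elements
\[
uu^{\ast}\qquad\text{and}\qquad vv^{\ast}
\]
lie in the free algebra $k\langle u,v\rangle$, where their components of highest degree
are $\pm u^2$ and $\pm v^2$. Distinct words in $u^2$ and $v^2$ are distinct monomials.
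Therefore $uu^{\ast}$ and $vv^{\ast}$ freely generate a free $k$-subalgebra of $D$. \qed

\section{Symmetric free generators and the first Weyl algebra}

We use the standard description of $D_1$ by a shift automorphism. The element
$\theta=st+ts$ satisfies $\theta^{\ast}=-\theta$ and $t\theta=(\theta-2)t$. The elements
$\theta^it^j$ of $A_1$, for $i,j\geq0$, are linearly independent, since their leading
terms are $2^is^it^{i+j}$. Hence $D_1$ contains $\Q(\theta)(t;\sigma)$, with
$\sigma(\theta)=\theta-2$.

\subsection{Proof of Theorem~\ref{th:weyl}}
The prime $\theta$ of $\Q[\theta]$ is wandering, so $(\theta^{-i})_{i\geq1}$ is
admissible by Lemma~\ref{le:poles}. With $u=(1-t)^{-1}$, the elements
\[
w_1=\theta^{-1}u\,\theta^{-1}\qquad\text{and}\qquad w_2=\theta^{-2}u\,\theta^{-2}
\]
are symmetric, and
\[
w_{m_1}w_{m_2}\cdots w_{m_r}
=\theta^{-m_1}u\,\theta^{-(m_1+m_2)}u\cdots u\,\theta^{-m_r}.
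\]
The exponents determine $m_1,m_2,\dots$ in turn. So the nonempty words in $w_1$ and $w_2$
are distinct members of the family \eqref{eq:prod}, and are linearly independent. A
nontrivial relation involving the empty word would give one among nonempty words upon
multiplication by $w_1$. Thus $w_1$ and $w_2$ freely generate a free $\Q$-subalgebra.
\qed

\section{Free subalgebras and automorphisms of $k[X_1,\dots,X_n]$}

If $k[X_1,\dots,X_n]$ has a wandering prime $p$, then $p^{-1}(1-X)^{-1}$ and
$p^{-2}(1-X)^{-1}$ freely generate a free $k$-subalgebra of $K(X;\sigma)$, by
Lemma~\ref{le:poles} and Theorem~\ref{th:crit}. It remains to find such a prime.

\subsection{Proof of Theorem~\ref{th:rat}}
Suppose that none of the $2n$ primes $X_i$, $X_i+1$ is wandering. Then some power
$\sigma^m$, with $m\geq1$, multiplies each of them by a scalar. If
$\sigma^m(X_i)=cX_i$ and $\sigma^m(X_i+1)=c'(X_i+1)$, then $cX_i+1=c'X_i+c'$, so $c=1$.
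Thus $\sigma^m=\Id$, whereas $\sigma$ has infinite order. \qed

\end{document}
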